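# The range of WIMP relic densities and velocities in non-standard pre-BBN cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density and the velocity dispersion of relic WIMPs both depend on the history of the Universe before Big Bang Nucleosynthesis. We determine which pairs of values are possible over all histories that obey the second law. For WIMPs that annihilate in the s-wave and are heated only by the plasma, an optimal inequality that does not involve the Hubble rate forces a dense relic to be cold. If all extra energy is positive, the standard cosmology gives the hottest WIMPs, and we find the whole allowed region explicitly for power-law scattering rates. We also find the extremal histories under the dominant energy condition.

## 1. Introduction

A weakly interacting massive particle (WIMP) identified as the dark matter (DM) would give us access to the era before Big Bang Nucleosynthesis (BBN). Standard radiation domination is only required below about 4 MeV [1]. Gelmini [2] reviewed how earlier histories change the relic density and velocities of WIMPs. She asked how large these changes can be, and whether they can be separated from the particle physics.

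The answers have so far been given model by model. A decaying scalar field can raise or lower the density [3]. Kination, scalar-tensor gravity and other fast expansion laws raise it [4–6]. The density alone has been used to constrain parametrized histories [7].

For the velocities, Gelmini and Gondolo [8] showed that late reheating gives "ultra-cold" WIMPs. Visinelli and Gondolo [9] solved the equation for the WIMP temperature in a given background. Waldstein, Erickcek and Ilie [10] found that residual scattering makes the cooling much weaker than estimated in [8]. Other reheating laws and kination were treated in [11,12]. To our knowledge, no previous work finds the joint range of density and velocity when the history is arbitrary.

Which pairs can be produced by any history at all? The pair is restricted because a WIMP must spend time in the plasma to be heated, and during that time it annihilates. We turn this observation into four results.

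1. For any expansion rate and any elastic scattering rate that grows with temperature, the allowed region is given exactly by Eq. (6). For the usual p-wave scattering, the largest speed of a very abundant relic falls as $\Omega_\chi^{-1/6}$, Eq. (9).
2. If the extra energy is positive, fast expansion and entropy production both cool the WIMPs, Eq. (11). Their effects can cancel in the density but never in the velocity.
3. For these cosmologies and power-law scattering, the allowed region is given explicitly by Eqs. (17)–(19).
4. Under the dominant energy condition, the extremal histories belong to the two-parameter family (20).

## 2. Standard and non-standard pre-BBN cosmologies

Consider a self-conjugate, non-relativistic WIMP of mass $m$, with a velocity-independent annihilation cross section times velocity, $\sigma$. Elastic scattering off the plasma is described by the Fokker–Planck operator, with momentum relaxation rate $\gamma(T)$ [13]. The number density $n$ and the kinetic temperature $T_\chi=\langle p^2\rangle/3m$ obey [9,14]

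$$
\dot n+3Hn=-\sigma(n^2-n_{eq}^2),\qquad 
\dot T_\chi+2HT_\chi=\Big(2\gamma+\sigma\frac{n_{eq}^2}{n}\Big)(T-T_\chi). \tag{1}
$$

These equations hold for any shape of the distribution, since annihilation removes WIMPs of all momenta at the same rate and its inverse creates them with temperature $T$.

Let $s(T)$ be the entropy density of the plasma and $H_s(T)$ the standard Hubble rate. We assume that $\gamma$ and $\gamma/H_s$ increase with $T$, that $A(T)\equiv T/s^{2/3}$ decreases with $T$, and that scattering eventually decouples in the standard cosmology.

A *history* is a pair of continuous, piecewise smooth functions $a(t)$, $T(t)$, with $H>0$, such that:

- **(i)** The plasma entropy $S=a^3s$ never decreases.
- **(ii)** The cosmology is standard after a time $t_*$, at which $T=T_*$. We normalize $a$ so that $S=1$ from then on.
- **(iii)** There is a last time $t_1$ at which $T=T_1$, with $T_*<T_1\ll m$, say $T_1=m/35$. At $t_1$ the density $n$ is arbitrary and $T_\chi\le T$. Afterwards Eqs. (1) hold.

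The temperature need not be monotonic. The product $a^2T=S^{2/3}A(T)$ never decreases: the left side shows this when $T$ rises, and the right side when $T$ falls. Hence $T_\chi\le T$ is preserved, as expected of WIMPs produced by the plasma. Condition (iii) also allows earlier non-thermal production, but excludes hot or late injection, such as that of [15].

We use three nested classes of histories.

- Class $\mathcal A$ contains all of them. No gravitational field equation is assumed.
- Class $\mathcal B$ also has $H\ge H_s(T)$. This holds in general relativity when the extra components have positive energy.
- Class $\mathcal C$ has, in addition, a continuous $H$ with $-3\le d\ln H/d\ln a\le0$. This is the dominant energy condition $|P|\le\rho$ for the total fluid.

Define $u=1/(na^3)$ and $y=a^2T_\chi$. Their final values are the observables. The relic yield is $Y=n/s=1/u_\infty$, and the rms speed before structure formation is $(3y_\infty s^{2/3}/m)^{1/2}$. Without inverse annihilations, Eqs. (1) become

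$$
\dot u=\sigma/a^3,\qquad \dot y=2\gamma\,(a^2T-y). \tag{2}
$$

Our results are exact for Eqs. (2), so we first bound the error made in using them. Let $Y_1$ be $n_{eq}/s$ at $T_1$, let $A_1=A(T_1)$, and suppose that the true yield satisfies $\epsilon\equiv Y_1/Y<1$. Since $n_{eq}a^3\le Y_1$, the quantity $na^3$ cannot rise through $Y_1$. It therefore stays above $Y_1$ and decreases to $Y$, so $n_{eq}/n\le\epsilon$.

The true $\dot u$ then lies between $(1-\epsilon^2)\sigma/a^3$ and $\sigma/a^3$. In particular $\int\sigma\,dt/a^3\le1/[(1-\epsilon^2)Y]$. The function $(n_{eq}/s)^2A$ increases with $T$ for $T\ll m$, so the term omitted from $\dot y$ lies between $0$ and $(\sigma/a^3)Y_1^2A_1/Y$. Integrating,

$$
(1-\epsilon^2)u_\infty\le u_\infty^{\rm true}\le u_\infty,\qquad 
0\le y_\infty^{\rm true}-y_\infty\le\frac{\epsilon^2A_1}{1-\epsilon^2}. \tag{3}
$$

For a 1 TeV WIMP with the DM density and $T_1=m/35$, $\epsilon^2$ is about $10^{-6}$.

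The evolution after $t_*$ is the same in all histories. With $\Lambda(t)=2\int_t^\infty\gamma\,dt'$ and $y_*=y(t_*)$,

$$
u_\infty=u(t_*)+u_{\min},\qquad y_\infty=y_*e^{-\Lambda(t_*)}+y_{\min}. \tag{4}
$$

Here $u_{\min}=\int_{t_*}^\infty\sigma\,dt/a^3$ and $y_{\min}=\int_{t_*}^\infty2\gamma a^2Te^{-\Lambda}dt$. These constants and $\Lambda(t_*)$ depend only on the particle and on $T_*$.

By the *allowed region* of a class we mean the closure of the set of its outcomes $(u_\infty,y_\infty)$, at fixed $T_1$ and $T_*$.

## 3. Limits valid for any expansion rate

For $y<A(T_*)$ define the positive function

$$
M(y)=\max_{T_*\le T\le T_1}\ \frac{2\gamma(T)}{s(T)}\,\big[A(T)-y\big]. \tag{5}
$$

*The allowed region of class $\mathcal A$ consists exactly of the points for which $y_*$, obtained from $y_\infty$ through Eq. (4), satisfies*

$$
0\le y_*<A(T_*),\qquad 
\frac1Y\ \ge\ u_{\min}+\sigma\int_{A_1}^{\max(A_1,\,y_*)}\frac{dy}{M(y)}. \tag{6}
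$$

To prove the inequality, divide the two equations (2). The time drops out, and with it the Hubble rate:

$$
\sigma\,\frac{dy}{du}=2\gamma(T)\,a^3\,(a^2T-y).
$$

Consider $t<t_*$. If $T\ge T_*$, then $S\le1$ gives $a^3\le1/s(T)$ and $a^2T\le A(T)$. If $T<T_*$, the right side is at most its value at $a(t_*)$ and $T_*$. In both cases $\sigma\,dy/du\le M(y)$. Integrating from $y(t_1)\le A_1$ and $u(t_1)>0$ gives Eq. (6). The integral diverges as $y_*\to A(T_*)$, so that value is never reached.

For the converse we first show that the maximizing temperature in Eq. (5) cannot increase with $y$. Write $w=2\gamma/s$, and let $(w,A)$ and $(w',A')$ be maximizers for $y<y'$. Then

$$
w(A-y)\ge w'(A'-y),\qquad w'(A'-y')\ge w(A-y').
$$

Their sum gives $w\ge w'$. Since $A'-y'>0$, the second inequality then forces $A'\ge A$.

Now take $S=1$, $y(t_1)=A_1$ and $u(t_1)\to0$, and divide $[A_1,y_*]$ into small steps. For each step, expand rapidly to the temperature that maximizes Eq. (5) at the start of the step. Then expand very slowly until $y$ has completed the step. End with a rapid expansion to $T_*$. By the monotonicity just shown, no contraction is needed. The rapid stages change neither $u$ nor $y$ in the limit, and as the steps shrink Eq. (6) becomes an equality.

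Larger values of $1/Y$ follow by increasing $u(t_1)$. Values $y_*<A_1$ follow by starting from $y(t_1)=y_*$ and expanding rapidly to $T_*$. This completes the proof.

For explicit formulas we take a constant number of degrees of freedom and $\gamma\propto T^{4+j}$, with $j>0$. The usual case for neutralinos is p-wave scattering, $j=2$. Define the standard kinetic decoupling temperature $T_k$ by $\gamma(T_k)=H_s(T_k)$, and set

$$
x=a\,s(T_k)^{1/3},\qquad z=\frac{y}{A(T_k)},\qquad U=\frac{H_s(T_k)}{\sigma s(T_k)}\,u,\qquad c=\frac{j}{j+1}. \tag{7}
$$

Let also $x_1=T_k/T_1$ and $x_*=T_k/T_*$. Without an argument, $z$ and $U$ will denote final values.

Removing the restriction on $T$ in Eq. (5) gives, at all times,

$$
\frac{dz}{dU}\le\max_{x>0}\frac{2(x-z)}{x^{j+1}}=\frac{2c^j}{(j+1)\,z^{j}} .
$$

Hence every history obeys

$$
z^{j+1}\le x_1^{j+1}+2c^jU. \tag{8}
$$

The constant $2c^j$ is optimal as $x_*\to\infty$. The maximum is at $z=cx$, so the best history keeps $T_\chi=cT$, which requires $H=2\gamma/j$.

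Let $V=y_\infty/y_{\rm std}=(v/v_{\rm std})^2$ compare the result with the standard cosmology. For $j=2$ and $T_1\gg T_k$, the standard value is $z_{\rm std}=2^{-1/4}\Gamma(3/4)=1.030$ [13]. Eq. (8) becomes

$$
V^3\le0.813\,\frac{H_s(T_k)}{\sigma Ys(T_k)}+0.914\Big(\frac{T_k}{T_1}\Big)^3. \tag{9}
$$

Define the standard freeze-out temperature $T_{f.o.}$ by $1/Y_{\rm std}=\sigma s/H_s$. When the last term is negligible, Eq. (9) reads

$$
\frac{\Omega_\chi}{\Omega_\chi^{\rm std}}\Big(\frac{v}{v_{\rm std}}\Big)^6\le0.813\,\frac{T_{f.o.}}{T_k}.
$$

No modification of gravity can raise the density by more than about $T_{f.o.}/T_k$ without cooling the WIMPs.

The cold edge of the region is $z=I(x_*)$, where

$$
I(x)=\Big(\frac2{j+2}\Big)^{\frac1{j+2}}\int_0^{\ell(x)}q^{-\frac1{j+2}}e^{-q}\,dq,\qquad \ell(x)=\frac{2x^{-j-2}}{j+2}. \tag{10}
$$

This is $y_{\min}$ in the units (7), and it can also be read from the solution in [9]. For $j=2$ and $T_*\ll T_k$ it gives $v/v_{\rm std}\ge0.80\,(T_*/T_k)^{3/2}$. The exponent $3/2$ is the one found in [10] for a decaying scalar field, in place of the $10/3$ of [8]. Thus no history can improve on that model by more than a constant factor.

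## 4. Limits in cosmologies with positive extra energy

We first show, for general $\gamma(T)$ and $s(T)$, that *the standard cosmology is the unique hottest history in class $\mathcal B$.*

Let $\Theta(T)$ be the WIMP temperature in the standard cosmology, with $\Theta(T_1)=T_1$, and let $y_{\rm std}$ be the corresponding $y_\infty$. Then $\Theta<T$ for $T<T_1$. With $\Upsilon=\gamma/H_s$,

$$
\frac{d\Theta}{d\ln a}=-2(1+\Upsilon)(\Theta-\Theta_q),\qquad \Theta_q=\frac{\Upsilon T}{1+\Upsilon}.
$$

The target $\Theta_q$ decreases with time and $\Theta$ starts above it, so $\Theta$ stays above it. Therefore $d\Theta/d\ln s>0$. The same equation can be written

$$
2\Theta-3\frac{d\Theta}{d\ln s}=\frac{2\gamma}{H_s}(T-\Theta).
$$

Now evaluate $D=a^2[\Theta(T)-T_\chi]$ along an arbitrary history. Using $d\ln s/dt=\dot S/S-3H$, the last identity and Eq. (2),

$$
\dot D+2\gamma D=a^2\Big[2\gamma(T-\Theta)\Big(\frac H{H_s}-1\Big)+\frac{d\Theta}{d\ln s}\frac{\dot S}S\Big].
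$$

At late times $D\to y_{\rm std}-y_\infty$, so

$$
y_{\rm std}-y_\infty=D(t_1)e^{-\Lambda(t_1)}+\int_{t_1}^\infty dt\,a^2e^{-\Lambda}\Big[2\gamma(T-\Theta)\Big(\frac H{H_s}-1\Big)+\frac{d\Theta}{d\ln s}\frac{\dot S}S\Big]. \tag{11}
$$

Every term is non-negative in class $\mathcal B$. Hence $V\le1$, with equality only if the history is standard at all times after $t_1$.

We now find the whole region for the power-law rates of Sec. 3. The first step is to show that *entropy production never helps to make WIMPs both dense and hot.*

Any history has $T\le\bar T\equiv T_k/x$. It starts at some $x\le x_1$, and $z(x)\le x_1$ until $x$ reaches $x_1$. For $x\ge x_1$ consider the isentropic history with temperature $\bar T$ and Hubble rate

$$
\bar H(x)=\max[H(x),H_s(\bar T)],
$$

starting from $\bar z=x_1$ and $\bar U=0$. Since $\bar H\ge H$, we have $\bar U\le U$.

Moreover $\gamma(\bar T)/\bar H\ge\gamma(T)/H$. When $\bar H=H$ this follows from $\bar T\ge T$. Otherwise it follows from $\gamma(\bar T)/H_s(\bar T)\ge\gamma(T)/H_s(T)\ge\gamma(T)/H$. Together with $\bar z(x)\le x$, this gives

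$$
\frac{d(\bar z-z)}{d\ln x}\ge-\frac{2\gamma(T)}{H}(\bar z-z),
$$

so $\bar z\ge z$. The construction also preserves class $\mathcal C$, because the maximum of two functions with logarithmic slopes in $[-3,0]$ has its slope in the same interval.

For the upper boundary it is thus enough to consider isentropic histories with $z(x_1)=x_1$ and $U(x_1)=0$. They are described by $\varphi(x)=H_s/H\in[0,1]$, with $\varphi=1$ for $x>x_*$. The value $\varphi=0$ stands for the limit of very fast expansion. Eqs. (2) become

$$
\frac{dU}{dx}=\frac\varphi{x^2},\qquad \frac{dz}{d\ln x}=r\,(x-z),\qquad r\equiv\frac{2\gamma}H=\frac{2\varphi}{x^{j+2}}. \tag{12}
$$

Here $\Lambda(x)=\int_x^\infty r\,d\ln x'$, and the derivative of $(x-z)e^{-\Lambda}$ with respect to $x$ is $e^{-\Lambda}$. Therefore

$$
[x-z(x)]e^{-\Lambda(x)}=\int_{x_1}^xe^{-\Lambda}dx',\qquad z=x_1+\int_{x_1}^\infty(1-e^{-\Lambda})\,dx. \tag{13}
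$$

So $z$ is a concave, increasing functional of $\varphi$, while $U$ is linear. Compare any $\varphi$ with a candidate $\hat\varphi$. Using $e^{-\hat\Lambda}-e^{-\Lambda}\le e^{-\hat\Lambda}(\Lambda-\hat\Lambda)$ and exchanging the order of integration, we get for any constant $\mu$

$$
z-\hat z-\mu(U-\hat U)\le\int_{x_1}^{x_*}(\Phi-\mu)(\varphi-\hat\varphi)\frac{dx}{x^2},\qquad 
\Phi=\frac{2[x-\hat z(x)]e^{-\hat\Lambda}}{x^{j+1}}. \tag{14}
$$

This $\Phi$ is the switching function of optimal control theory [16]. Suppose that, for some $\mu\ge0$, the candidate has $\hat\varphi=1$ wherever $\Phi>\mu$ and $\hat\varphi=0$ wherever $\Phi<\mu$. Then the right side of Eq. (14) is not positive, and no history with $U\le\hat U$ has $z>\hat z$.

In terms of $\theta=T_\chi/T=\hat z(x)/x$, Eqs. (12) and (13) give

$$
\frac{d\ln\Phi}{d\ln x}=\frac1{1-\theta}-(j+1),\qquad 
\frac{d\theta}{d\ln x}=-(1+r)(\theta-c)+\frac{r-j}{j+1}. \tag{15}
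$$

Thus $\Phi$ rises when $\theta>c$ and falls when $\theta<c$.

Let $x_0=x_1/c$, $x_c=(2/j)^{1/(j+2)}$ and $x_m=\min(x_c,x_*)$. We assume $x_0<x_m$, which holds when $T_1$ is well above $T_k$ and $T_*$. The candidates depend on two points $b\le d$, with $b\le x_m$:

$$
\hat\varphi=\begin{cases}
0,&x_1<x<\min(b,x_0),\\
j\,x^{j+2}/2,&x_0<x<b,\\
1,&b<x<d,\\
0,&d<x<x_*.
\end{cases} \tag{16}
$$

On the second interval, which is absent if $b\le x_0$, we have $r=j$ and $\theta=c$. There $\hat\varphi\le1$ because $b\le x_c$. Integrating Eqs. (12), the values of $z$ at $b$ and $d$ are

$$
z_b=\max(x_1,cb),\qquad z_d=e^{\ell(d)}\big[z_be^{-\ell(b)}+I(b)-I(d)\big],
$$

and the final values are

$$
\hat U=\frac c2\max\big(b^{j+1}-x_0^{j+1},0\big)+\frac1b-\frac1d+\frac1{x_*},\qquad 
\hat z=z_de^{-\ell(x_*)}+I(x_*). \tag{17}
$$

We use two branches. On the first, $d=b$ and $x_0\le b\le x_m$. On the second, $x_1<b<x_m$, and $d$ is the smaller of $x_*$ and the unique root $d>b$ of

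$$
\frac{(d-z_d)\,e^{-\ell(d)}}{d^{j+1}}=\frac{(b-z_b)\,e^{-\ell(b)}}{b^{j+1}}. \tag{18}
$$

Together they trace a curve $\hat z=F(\hat U)$ for $1/x_*\le\hat U<1/x_1$. For $U\ge1/x_1$ set $F(U)=z_{\rm std}$.

*The allowed region of class $\mathcal B$ is exactly*

$$
U\ge1/x_*,\qquad I(x_*)\le z\le F(U). \tag{19}
$$

The bounds $U\ge1/x_*$ and $z\ge I(x_*)$ follow from Eq. (4). To prove $z\le F(U)$, we check the sign condition with $\mu=\Phi(b)$.

On the first interval of Eq. (16), $\theta=x_1/x>c$, so $\Phi$ rises to $\mu$. On the second, $\Phi=\mu$. On the first branch $\theta$ then falls below $c$, so $\Phi<\mu$ up to $x_*$, as required.

On the second branch, continue the solution with $\hat\varphi=1$ beyond $b$. The source $r-j$ in Eq. (15) is positive for $x<x_c$ and negative for $x>x_c$. Also $\theta(b)\ge c$, and $\theta\to0$ at large $x$. Hence $\theta$ crosses $c$ exactly once, downwards, at some $x>x_c$.

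It follows that $\Phi$ first rises above $\mu$ and then decreases to zero. It returns to $\mu$ at a unique point, which is the root of Eq. (18), and $\theta<c$ there. If this point lies before $x_*$, setting $\hat\varphi=0$ beyond it keeps $\theta<c$ and $\Phi<\mu$. Both branches are therefore optimal.

They also cover all the required values of $U$. The root of Eq. (18) is simple, so it is continuous in $b$. It tends to $x_c$ as $b\to x_c$, since for $b=x_c$ the function $\Phi$ decreases strictly beyond $b$. It tends to infinity as $b\to x_1$, since the right side of Eq. (18) then vanishes. The two branches thus join at $b=x_m$. They form a continuous path from $\hat\varphi=0$, with $\hat U=1/x_*$, to the standard cosmology, with $\hat U=1/x_1$. For larger $U$ the bound is $z\le z_{\rm std}$, which is reached by increasing $U(x_1)$.

Finally, start from a boundary point and multiply both $z(x_1)$ and $\hat\varphi$ on $(x_1,x_*)$ by $\lambda\in[0,1]$. Increase $U(x_1)$ so that the final $U$ is unchanged. As $\lambda$ goes from 1 to 0, $z$ goes continuously from $F(U)$ to $I(x_*)$. This fills the region and completes the proof.

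The first branch saturates Eq. (6). For $j=2$ and $T_*\ll T_k\ll T_1$ it is simply $z^3=8U/9$, for $U\le1/3$. Expansion slower than standard brings no gain in this range.

The histories (16) contain stages with $P>\rho$ and jumps in $H$, which class $\mathcal C$ forbids. In this class define $h=\varphi/x\propto1/(Ha^3)$. On $[x_1,x_*]$ the constraints say that $h$ never increases, that $x^3h$ never decreases, and that $1/x_*\le h\le1/x$.

*In class $\mathcal C$, the largest $z$ at a given attainable $U$ is reached by a history of the form*

$$
h(x)=\max\Big\{\frac1{x_*},\ \min\Big[h_0,\ \frac1x,\ \frac K{x^3}\Big]\Big\}, \tag{20}
$$

*with constants $h_0$ and $K$.* In order of time, the stages are kination, radiation domination, constant $H$, and kination again until $T_*$. Some may be absent. The boundary is found by maximizing Eq. (13) over these two constants, subject to $1/x_*+\int_{x_1}^{x_*}h\,d\ln x\le U$.

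To see this, note that the admissible $h$ form a convex, compact set, so a maximizer exists. At the smallest attainable $U$ it is $h=1/x_*$, which has the form (20). Otherwise, the maximal $z$ is a concave, non-decreasing function of $U$. Let $\mu\ge0$ be the slope of a supporting line at the given $U$. The maximizer then also maximizes $z-\mu U$. By the first variation, it maximizes $\int(\Phi-\mu)h\,d\ln x$ with its own $\Phi$ held fixed.

In this class $r=2hx^{-j-1}$ decreases strictly. Since $\theta$ starts at 1 and relaxes towards the decreasing target $r/(1+r)$, it also decreases strictly. By Eq. (15), $\ln\Phi$ is strictly concave in $\ln x$. So $\Phi>\mu$ on a single interval with endpoints $\alpha<\beta$ in $[x_1,x_*]$, and $\Phi<\mu$ almost everywhere else. If the interval is empty, $h=1/x_*$.

If it is not empty, let $\tilde h$ be given by Eq. (20) with $h_0=h(\alpha)$ and $K=\beta^3h(\beta)$. It is admissible. The monotonicity constraints give $\tilde h\ge h$ inside the interval and $\tilde h\le h$ outside it. Unless $\tilde h=h$, it would give a strictly larger integral, which is impossible. This proves Eq. (20).

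Familiar models come fairly close to these limits. If a long kination era, $h=h_0$, covers kinetic decoupling, Eq. (13) gives $z^3\simeq\frac23\Gamma(\frac23)^3h_0$ for $j=2$. Also $U\simeq Nh_0$, where $N$ is roughly the number of e-folds from freeze-out to the end of kination. The speed is then about $(1.86/N)^{1/6}$ times the limit (8), or 80% of it for $N=8$.

All the upper bounds on $z$ remain true if the annihilation cross section has a p-wave part $\sigma_1|\mathbf v-\mathbf v'|^2$, with $\sigma_1\ge0$, and $\sigma$ denotes its s-wave part. The new term increases $\dot u$. For an isotropic distribution it also adds $-\sigma_1n(\langle v^4\rangle-\langle v^2\rangle^2)\le0$ to $d\langle v^2\rangle/dt$. In any given history the WIMPs are therefore fewer and colder than in Eqs. (2), and our bounds on $z$ are non-decreasing in $U$. We do not claim optimality, or the lower bound (10), in that case.

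## 5. WIMP velocities as pre-BBN cosmology probes

Suppose that colliders and DM searches determine $m$, $\sigma$ and $\gamma(T)$, and show that the WIMP makes up the DM. Then $Y=4.4\times10^{-10}\,{\rm GeV}/m$. With $g$ degrees of freedom in the plasma,

$$
\frac1U\simeq3.6\,\sqrt g\ \frac{\sigma}{3\times10^{-26}\,{\rm cm^3/s}}\ \frac{T_k}{m}. \tag{21}
$$

The allowed interval of velocities is now known with no cosmological parameter to adjust except $T_*$, which is bounded below by BBN.

The trade-off between density and velocity matters for $U\lesssim1$, that is, for large cross sections and early kinetic decoupling. As an illustration take $m=1$ TeV, $\sigma=10^{-24}\,{\rm cm^3/s}$, $T_k=5$ GeV, $g=85$ and $j=2$. Then $U\simeq0.18$, and Eq. (9) gives $V<0.54$ in every history. Indirect searches already constrain such a cross section in many channels. For the canonical cross section and $T_k\lesssim10^{-3}m$, one has $U\gtrsim30$, and the relevant limits in class $\mathcal B$ are $V\le1$ and Eq. (10).

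Suppose next that $V$ is measured. If it is close to 1, the sum rule (11) limits fast expansion and entropy production separately in class $\mathcal B$, because they cannot compensate each other. The weight $e^{-\Lambda}$ suppresses the sensitivity to epochs in which the WIMPs are later brought back to equilibrium.

If $V$ is small, the condition $z\ge I(x_*)$ limits the temperature at which the standard era began. For $j=2$ it gives $T_*\lesssim1.16\,V^{1/3}T_k$, whatever the cause of the cooling.

If $V$ is large, there are three thresholds. A point above the boundary generated by Eq. (20), but inside the region (19), requires a violation of the dominant energy condition, or a stage with $H<H_s$. A point above $F(U)$ that still obeys Eq. (6) requires $H<H_s$ at some time. A point that violates Eq. (6) cannot be explained by any history obeying (i)–(iii). It would indicate, for example, hot or late non-thermal production.

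In summary, the freedom to choose the pre-BBN history does not make the density and the velocity of WIMPs independent. Their joint range is fixed by the annihilation and scattering rates and by $T_*$, and it can be used to test whole classes of cosmologies at once.

The regions are exact for the initial data in (iii). Restricting these to a particular production mechanism can only shrink them, and changing $T_\chi(t_1)$ moves $z$ by at most $T_k/T_1$. We have not derived the extremal histories from a Lagrangian, nor treated coannihilations or Sommerfeld enhancement. The primordial WIMP velocity has not been measured. Extracting it from the smallest halos [17] will require separating free streaming from acoustic damping and from the early growth of perturbations [11,12].

## References

1. S. Hannestad, Phys. Rev. D 70 (2004) 043506.
2. G. B. Gelmini, arXiv:0907.1694.
3. G. B. Gelmini and P. Gondolo, Phys. Rev. D 74 (2006) 023510.
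4. P. Salati, Phys. Lett. B 571 (2003) 121.
5. R. Catena, N. Fornengo, A. Masiero, M. Pietroni and F. Rosati, Phys. Rev. D 70 (2004) 063519.
6. F. D'Eramo, N. Fernandez and S. Profumo, arXiv:1703.04793; K. Redmond and A. L. Erickcek, arXiv:1704.01056.
7. M. Drees, H. Iminniyaz and M. Kakizaki, arXiv:0704.1590; P. Arias, N. Bernal, A. Herrera and C. Maldonado, arXiv:1906.04183.
8. G. B. Gelmini and P. Gondolo, JCAP 0810 (2008) 002, arXiv:0803.2349.
9. L. Visinelli and P. Gondolo, Phys. Rev. D 91 (2015) 083526, arXiv:1501.02233.
10. I. R. Waldstein, A. L. Erickcek and C. Ilie, arXiv:1609.05927.
11. A. Banerjee, D. Chowdhury, A. Hait and M. S. Islam, arXiv:2408.08360.
12. M. S. Delos, K. Redmond and A. L. Erickcek, arXiv:2304.12336.
13. E. Bertschinger, Phys. Rev. D 74 (2006) 063509; T. Bringmann and S. Hofmann, JCAP 0704 (2007) 016.
14. L. G. van den Aarssen, T. Bringmann and Y. C. Goedecke, Phys. Rev. D 85 (2012) 123512; T. Binder, T. Bringmann, M. Gustafsson and A. Hryczuk, arXiv:1706.07433.
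15. W. B. Lin, D. H. Huang, X. Zhang and R. Brandenberger, Phys. Rev. Lett. 86 (2001) 954.
16. L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko, *The Mathematical Theory of Optimal Processes* (Interscience, 1962).
17. K. Van Tilburg and D. E. Kaplan, arXiv:2608.27557.
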